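\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\sfM}{\mathsf{M}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Weakly Coupled Sturmian Schr\"odinger Operators]{Spectra of Weakly Coupled Sturmian Schr\"odinger Operators by First-Order Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mei's theorems on Sturmian Schr\"odinger operators whose rotation angle has an eventually periodic continued fraction expansion. At small coupling $\lambda$, every allowed gap is open and opens linearly, the Hausdorff dimension of the spectrum tends to $1$ at a linear rate, and the density of states measure is exact dimensional, of strictly smaller dimension. The main observation is that every gap is the first gap of a renormalized problem with the same small coupling, so a single averaging computation measures all gaps at once. No Markov partitions, invariant manifolds or thermodynamic formalism are needed. The proof also identifies the two dimensions as $1-2\lambda/\pi^2+o(\lambda)$ and $1-\lambda/\pi+o(\lambda)$.
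\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $\lambda>0$, irrational $\alpha\in(0,1)$ and $\omega\in\R/\Z$, consider the operator
$$(H_{\lambda,\alpha,\omega}\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda\,\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,\psi(n)$$
on $\ell^2(\Z)$. Its spectrum $\Sigma=\Sigma_{\lambda,\alpha}$ and its integrated density of states $N=N_{\lambda,\alpha}$ do not depend on $\omega$, and $\Sigma$ is a Cantor set of zero measure \cite{BIST89}. For $m\in\Z$ let $\theta_m$ be the fractional part of $m\alpha$, and for $m\ne0$ let $U_m$ be the interior of $N^{-1}(\theta_m)$. By the gap labeling theorem, every bounded gap of $\Sigma$ is one of the $U_m$.

Damanik and Gorodetski \cite{DG09,DG11,DG12} described the weak coupling regime for the golden mean. Mei \cite{Mei14} extended their results to every $\alpha$ with an eventually periodic continued fraction expansion, a class which covers all primitive invertible substitutions. We reprove all five theorems of \cite{Mei14}, in the same order and in somewhat sharper form. Three of them need only that $\alpha$ be of \emph{bounded type}, that is, have bounded partial quotients. Throughout, $\lambda_0>0$ depends only on $\alpha$.

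\begin{theorem}\label{T:gap}
Let $\alpha$ be of bounded type. The endpoints of all gaps of $\Sigma_{\lambda,\alpha}$ are real analytic functions of $\lambda\in(0,\lambda_0)$. A continuous family of bounded gaps has a constant label $\theta_m$, and
$$\lim_{\lambda\to0^+}\frac{|U_m|}{\lambda}=\frac{2|\sin\pi m\alpha|}{\pi|m|}\in(0,\infty).$$
\end{theorem}

The second theorem contains the bounds $1-C_1\lambda\le\dim\Sigma\le1-C_2\lambda$ of \cite{Mei14} on the Hausdorff dimension. For bounded type, Luna \cite{Lun24} proved that $\dim\Sigma\to1$.

\begin{theorem}\label{T:dim}
If $\alpha$ is of bounded type, then $\dim\Sigma_{\lambda,\alpha}=1-\frac{2}{\pi^2}\lambda+o(\lambda)$ as $\lambda\to0^+$.
\end{theorem}

The next two concern the density of states measure $dN$.

\begin{theorem}\label{T:exact}
Let the continued fraction of $\alpha$ be eventually periodic. There is a real analytic function $\lambda\mapsto d_{\lambda,\alpha}\in(0,1)$ on $(0,\lambda_0)$ such that
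$$\lim_{\epsilon\to0^+}\frac{\log\bigl(N(E+\epsilon)-N(E-\epsilon)\bigr)}{\log\epsilon}=d_{\lambda,\alpha}\quad\text{for $dN$-almost every }E.$$
Moreover, $d_{\lambda,\alpha}=1-\frac1\pi\lambda+o(\lambda)$ as $\lambda\to0^+$.
\end{theorem}

\begin{theorem}\label{T:less}
For $\alpha$ as in Theorem~\ref{T:exact} and $0<\lambda<\lambda_0$, $d_{\lambda,\alpha}<\dim\Sigma_{\lambda,\alpha}$.
\end{theorem}

Theorem~\ref{T:less} follows from the two preceding theorems because $2<\pi$.

\begin{theorem}\label{T:open}
If $\alpha$ is of bounded type and $0<\lambda\le\lambda_0$, then $U_m\neq\emptyset$ for all $m\ne0$.
\end{theorem}

The last statement is now known for all irrational $\alpha$ and all $\lambda\ne0$, by work of Band, Beckus and Loewy \cite{BBL24}. For the golden mean, exact dimensionality and the strict inequality hold at all couplings \cite{DGY16}. See also \cite{Gir14}, and \cite{CY25} for large coupling. None of these results is used here.

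The proofs in \cite{Mei14} start from Cantat's theorem on hyperbolicity of the trace map \cite{Can09}. They use a normally hyperbolic curve of periodic points, Markov partitions, and the estimates of \cite{DG11} for orbits passing near the singular points of the Cayley cubic. We replace this by three elementary facts.
\begin{enumerate}
\item Rotation numbers of the renormalized transfer matrices add, up to $O(\sqrt\lambda)$.
\item Near $U_m$, the two transfer matrices over blocks of length about $|m|$ are rotations up to $O(\lambda)$. First-order averaging therefore applies, uniformly in $m$.
\item The quantity $(\det\partial_EA)^{1/2}$ is superadditive under products of transfer matrices. This gives expansion and transversality together.
\end{enumerate}

Several ingredients have precedents. Opening a fixed gap by averaging is classical; see \cite{MP84}, and \cite{SM89} for quasicrystals. First-order formulas for the dimensions, independent of $\alpha$, were derived nonrigorously by R\"udinger and Sire \cite{RS96}, and we claim no priority for the constants. The determinant in (3) is a version of the Jitomirskaya--Last length scale \cite{JL99,AJ11}, and its use is in the spirit of invariant cones and monotonic cocycles \cite{Woj85,AK15}. Section~\ref{S:ids} uses Goldman's twist deformations \cite{Gol86} and, as in \cite{DG12}, a comparison of $dN$ with Lebesgue measure on a torus. Its sum over critical points is modeled on the Manning--Przytycki formula \cite{Man84,Prz85}.

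Section~\ref{S:back} lists the standard results we quote. Sections~\ref{S:rot} and~\ref{S:exp} establish (1) and (3). Section~\ref{S:gap} establishes (2) and proves Theorems~\ref{T:gap} and~\ref{T:open}. Theorem~\ref{T:dim} is proved in Section~\ref{S:dim} and Theorem~\ref{T:exact} in Section~\ref{S:ids}. Section~\ref{S:exp} is needed only for analyticity and for Theorem~\ref{T:exact}.

\section{Background on Words and Transfer Matrices}\label{S:back}

From now on $\alpha=[0;a_1,a_2,\dots]$ is of bounded type. Unless stated otherwise, the constants $c,C>0$ and those in $O(\cdot)$ and $\asymp$ depend only on $\alpha$.

\subsection{Continued Fractions and Standard Words}
Let $p_k/q_k$ be the convergents, with $p_0/q_0=0/1$. Put $\epsilon_k=(-1)^k(q_k\alpha-p_k)>0$ and $\epsilon_{-1}=1$. Then
\begin{equation}\label{E:cf}
q_k\epsilon_{k-1}+q_{k-1}\epsilon_k=1,\qquad \epsilon_{k-1}\asymp\epsilon_k\asymp1/q_k,\qquad \dist(m\alpha,\Z)\ge c/|m|\quad(m\neq0).
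\end{equation}

\begin{lemma}\label{L:count}
For intervals $H\subset\R$ with $|H|\ge1$ and $J\subset[0,1]$,
$$\#\{m\in H\cap\Z:\theta_m\in J\}=|H||J|+O\bigl(1+\sqrt{|H||J|}\bigr),$$
with a constant depending only on $\sup a_k$.
\end{lemma}

\begin{proof}
We are counting points of the lattice $\{(m,m\alpha-n)\}$ in $H\times J$. Make this box a square by applying $\operatorname{diag}(t,1/t)$ with $t\le1$. The new lattice has covolume one and, by \eqref{E:cf}, no nonzero vector shorter than $c$. So it has a fundamental domain of bounded diameter.
\end{proof}

The standard words of $\alpha$ are $s_{-1}=1$, $s_0=0$, $s_1=s_0^{a_1-1}s_{-1}$ and $s_{k+1}=s_k^{a_{k+1}}s_{k-1}$. For $k\ge1$, $s_k$ is the prefix of length $q_k$ of the sequence $R_\alpha(n)=\chi_{[1-\alpha,1)}(\theta_n)$, $n\ge1$ \cite[Ch.~2]{Lot02}. Given $k\geq1$, set
\begin{equation}\label{E:ren}
\ell=\frac1{\epsilon_{k-1}+\epsilon_k},\qquad \alpha'=\ell\epsilon_k=[0;a_{k+1}+1,a_{k+2},\dots],\qquad t_n=n\alpha'\bmod1.
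\end{equation}
The substitution $0\mapsto s_k$, $1\mapsto s_{k-1}$ sends the $i$th standard word of $\alpha'$ to $s_{k+i}$. Hence $R_\alpha$ is a concatenation of blocks, the $n$th being $s_{k-1}$ if $t_n\in[1-\alpha',1)$ and $s_k$ otherwise. The mean block length is $\ell$.

\subsection{Transfer Matrices}
For a letter $j\in\{0,1\}$ and words $u,v$ put
$$A_j=\begin{pmatrix}\lambda j-E&-1\\1&0\end{pmatrix},\qquad A_{uv}=A_vA_u,\qquad x_u=\tfrac12\tr A_u .$$
These are the transfer matrices for $(-1)^n\psi(n)$. A matrix in $\SL(2,\R)$ acts on the circle of rays $\R/2\pi\Z$. A lift of this action to $\R$ has a translation number, which we call its \emph{rotation number} $\rho$. Lift $A_0$ and $A_1$ continuously in $(E,\lambda)$, with $\rho=0$ for $E<-2$. This defines $\rho_w(E)$ for every word $w$. We abbreviate $A_{s_k},x_{s_k},\rho_{s_k}$ to $A_k,x_k,\rho_k$; from here on a numerical subscript has this meaning unless it is called a letter. Let $L$ be the Lyapunov exponent. We quote the following facts; for (F1) and (F2) see \cite{DF}.

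\begin{enumerate}
\item[(F1)] $N$ is continuous in $(E,\lambda)$, and $N=\frac1\pi\arccos(-E/2)$ on $[-2,2]$ when $\lambda=0$. The support of $dN$ is $\Sigma$. Over the first $n$ letters of $R_\alpha$, any ray turns by $\pi nN(E)+o(n)$. For all $z\in\C$, $L(z)=\int\log|z-t|\,dN(t)\ge0$.
\item[(F2)] $x_w$ is a polynomial of degree $|w|$, and $\rho_w$ is continuous and nondecreasing from $0$ to $\pi|w|$. On each \emph{band} $\{j\pi<\rho_w<(j+1)\pi\}$ we have $x_w=\cos\rho_w$ and $\rho_w'>0$. On $\{\rho_w=j\pi\}$ we have $(-1)^jx_w\ge1$. For $0<j<|w|$ this set contains exactly one critical point of $x_w$, where $|x_w|$ takes its maximum over the set.
\item[(F3)] $L=0$ on $\Sigma$. A real $E$ lies in $\Sigma$ if and only if $(x_k(E))_k$ is bounded, and for fixed $\lambda$ the bound is uniform on $\Sigma$ \cite{BIST89}.
\item[(F4)] $L(E)=\lim\frac1n\log\|A_{R_\alpha(1)\cdots R_\alpha(n)}\|$ for all $E$ \cite{DL99}.
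\item[(F5)] On each bounded gap, $N=\theta_m$ for some $m\ne0$ \cite{Bel92}.
\end{enumerate}

By (F2), $x_w$ has no critical values outside $(-\infty,-1]\cup[1,\infty)$. So the inverse of $\rho_w$ on a band extends univalently to the strip $j\pi<\operatorname{Re}t<(j+1)\pi$. By Koebe's distortion theorem,
\begin{equation}\label{E:koebe}
\bigl|\log\bigl(\rho_w'(E)/\rho_w'(\tilde E)\bigr)\bigr|\le C_\delta\,|\rho_w(E)-\rho_w(\tilde E)|
\end{equation}
whenever $\rho_w$ stays at distance at least $\delta$ from $\pi\Z$ between $E$ and $\tilde E$.

\section{Trace Maps and Rotation Numbers}\label{S:rot}

Call $(u,v)$ a \emph{basic pair} if it arises from the pair of letters $(0,1)$ by the moves $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(u,uv)$. All pairs $(s_k,s_k^js_{k-1})$ with $k\geq0$, $j\ge0$ are basic. For a basic pair, $A=A_u$ and $B=A_v$ satisfy
\begin{equation}\label{E:comm}
\det(AB-BA)=-\lambda^2 .
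\end{equation}
This is immediate for the two letters, and it is preserved when $B$ is replaced by $AB$, $BA$ or $B^{-1}$. In terms of $(x,y,z)=(x_u,x_v,x_{uv})$ it reads
\begin{equation}\label{E:fricke}
(z-xy)^2-(x^2-1)(y^2-1)=\lambda^2/4 ,
\end{equation}
which defines a smooth surface $S_\lambda$. The moves act by the \emph{trace maps} $(x,y,z)\mapsto(y,x,z)$ and $(x,y,z)\mapsto(x,z,2xz-y)$. These preserve volume and the left side of \eqref{E:fricke}, so they preserve a smooth area on $S_\lambda$.

Identify $\R^2$ with $\C$. Suppose that $(A,B)$ satisfies \eqref{E:comm} and that $A$ is elliptic with rotation number $a$. After a conjugation in $\SL(2,\R)$,
\begin{equation}\label{E:normal}
A\zeta=e^{ia}\zeta,\qquad B\zeta=\beta\zeta+\gamma\bar\zeta,\qquad |\beta|^2=1+\gamma^2,\qquad\gamma=\frac{\lambda}{2|\sin a|}.
\end{equation}
Indeed, $(AB-BA)\zeta=2i\gamma\sin a\,\bar\zeta$, and conjugating by a rotation makes $\gamma$ positive. If $B$ is also elliptic, with rotation number $b$, then
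\begin{equation}\label{E:beta}
\beta=\cos b+i\operatorname{sgn}(\sin b)\sqrt{\sin^2b+\gamma^2}.
\end{equation}
In that case $(a,b)$ determines the lifted pair up to conjugacy.

\begin{lemma}\label{L:add}
For small $\lambda$, every basic pair satisfies $|\rho_{uv}-\rho_u-\rho_v|\le C\sqrt\lambda$ on $\R$.
\end{lemma}

\begin{proof}
The defect $\delta=\rho_u+\rho_v-\rho_{uv}$ is the sum of the rotation numbers of $A_u$, $A_v$ and $A_{uv}^{-1}$. It equals $\rho(A)+\rho(B)-\rho(AB)$ for any two $A,B$ of these three. If all three have $|\sin\rho|\le\sqrt\lambda$, then $\delta\in\pi\Z+O(\sqrt\lambda)$. Otherwise we may choose $A$ with $|\sin a|>\sqrt\lambda$, so that $\gamma\le\sqrt\lambda/2$ in \eqref{E:normal}. Then $A$ lifts to a translation and $B$ to a map within $O(\sqrt\lambda)$ of a translation, so $\delta=O(\sqrt\lambda)$. Thus $\delta\in\pi\Z+O(\sqrt\lambda)$ for all $E$. Finally, $\delta$ is continuous in $E$ and vanishes for $E<-2$.
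\end{proof}

\begin{proposition}\label{P:rot}
For small $\lambda$, all $k\ge0$ and all real $E$, $|\rho_k(E)-\pi q_kN(E)|\le C\sqrt\lambda$.
\end{proposition}

\begin{proof}
Let $G_k=q_{k-1}\rho_k-q_k\rho_{k-1}$. The rotation numbers of the two letters differ by $O(\sqrt\lambda)$, so Lemma~\ref{L:add} gives $G_1=O(\sqrt\lambda)$. It also gives $\rho_{k+1}=a_{k+1}\rho_k+\rho_{k-1}+O(\sqrt\lambda)$, so $G_{k+1}=-G_k+O(\sqrt\lambda\,q_k)$. Since $q_k$ grows geometrically, $G_k=O(\sqrt\lambda\,q_k)$. Hence $\rho_{j+1}/q_{j+1}-\rho_j/q_j=O(\sqrt\lambda/q_j)$. Sum over $j\ge k$ and use $\rho_j/q_j\to\pi N$.
\end{proof}

We take $\lambda_0$ so small that the error in Proposition~\ref{P:rot} is below $\pi/32$. It will be decreased finitely many times.

\section{Expansion Along Bounded Orbits}\label{S:exp}

In this section constants may depend on $\lambda$. Let $\sfJ$ be the rotation by $\pi/2$. Call a path $A(t)$ in $\SL(2,\R)$ \emph{positive} if $A^{-1}A'=\sfJ Q$ with $Q$ symmetric and positive semidefinite, and put $D(A)=\sqrt{\det Q}=\sqrt{\det A'}$. Along a positive path the lifted action is pointwise nondecreasing.

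\begin{lemma}\label{L:pos}
Let $A,B$ be positive paths and $x=\frac12\tr A$.
\begin{enumerate}
\item $BA$ is positive and $D(BA)\ge D(A)+D(B)$.
\item $|x'|\le\frac12D(A^2)$.
\item Where $A$ is elliptic, $\rho(A)'\ge D(A)$, and so $|x'|\ge\sqrt{1-x^2}\,D(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Q_{BA}=Q_A+A^TQ_BA$; apply Minkowski's determinant inequality. (2) From $A^2=2xA-\mathrm{Id}$ we get $(A^2)'=2A(x'\,\mathrm{Id}+x\sfJ Q)$, whose determinant is $4x'^2+4x^2\det Q$. (3) Conjugate by a constant matrix so that $A$ is a rotation at the given time. Then $x'=-\frac12\sin\rho\,\tr Q$, so $\rho'=\frac12\tr Q\ge\sqrt{\det Q}$.
\end{proof}

As a function of $E$, the matrix of a letter is positive, with $Q=\operatorname{diag}(1,0)$. Write $D_w=D(A_w)$. Words of length two have $D_w=1$. Put
$$X_k(E)=(x_k,\,x_{k-1},\,x_{s_ks_{k-1}})\in S_\lambda,\qquad v_k=\partial_EX_k .$$
By (F3) and \eqref{E:fricke}, the points $X_k(E)$ with $E\in\Sigma$ lie in a compact set.

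\begin{proposition}\label{P:grow}
For $E\in\Sigma$, $k\ge6$ and $j\geq0$, we have $|v_k|\asymp D_{s_k}$ and $|v_{k+j}|\ge c\,2^{j/2}|v_k|$.
\end{proposition}

\begin{proof}
The second claim follows from the first, because $D_{s_{k+2}}\ge D_{s_{k+1}}+D_{s_k}\ge2D_{s_k}$.

Let $k\ge2$. Each of $s_k$, $s_{k-1}$, $s_ks_{k-1}$ is a suffix of $s_i$ and a prefix of $s_{i-1}$ for some $i\in\{k+2,k+3\}$. Its square therefore occurs in $s_{k+4}$, and Lemma~\ref{L:pos} gives $|v_k|\le CD_{s_{k+4}}$. Since $|v_{k+4}|\le C|v_k|$, the upper bound follows.

For the lower bound, follow the chain of triples obtained from $X_{k+1}$ by single moves, through $X_{k+2},X_{k+3},\dots$. Up to order, each step keeps two entries $x,y$, one of them the newest, and replaces the third by the other root $z$ of \eqref{E:fricke}. We claim that an entry of modulus at most $1-c$ appears within $C$ steps.

If not, compactness yields an infinite bounded chain whose entries all have modulus at least $1$. At each step the root of larger modulus satisfies $|z|\ge|xy|+\lambda/2$, so it exceeds both kept entries by $\lambda/2$. Suppose that some step introduces the larger root $z$. The next step keeps $z$ and, say, $x$. It discards $y$ with $|y|<|xz|$, so it too introduces the larger root. Continuing, the chain is unbounded. Hence every step discards the larger root. But then the largest modulus drops by $\lambda/2$ at every step, which is absurd.

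The claim provides a word $w$ containing $s_k$ such that $|x_w|\le1-c$ and $x_w$ is one of finitely many polynomials in $X_k$. Thus $C|v_k|\ge|x_w'|\ge cD_w\ge cD_{s_k}$.
\end{proof}

The usual contraction argument for hyperbolic orbits now moves each point of the spectrum analytically.

\begin{proposition}\label{P:cont}
Let $\lambda_*\in(0,\lambda_0)$, $E_*\in\Sigma_{\lambda_*,\alpha}$ and $k_0\ge6$, and let $r$ be a sufficiently large integer. On some complex disc about $\lambda_*$ there are holomorphic functions $E(\lambda)$ and $F_n(\lambda)$, $n\geq1$, with $E(\lambda_*)=E_*$ and $|F_n|\le Cn$, such that for real $\lambda$
$$E(\lambda)\in\Sigma_{\lambda,\alpha},\quad N_{\lambda,\alpha}(E(\lambda))=N_{\lambda_*,\alpha}(E_*),\quad F_n(\lambda)=\log|v_{k_0+nr}(E(\lambda))|+O(1).$$
\end{proposition}

\begin{proof}
Near $X_{k_0+nr}(E_*)$, write the complexified surface $S_\lambda$ as a graph over the tangent plane of $S_{\lambda_*}$. Use orthogonal coordinates $(\xi_n,\tau_n)$ with first axis along $v_{k_0+nr}$. By compactness these charts have uniform size. In them, $r$ levels of the trace map take the form
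$$\xi_{n+1}=\Lambda_n\xi_n+b_n\tau_n+f_n,\qquad\tau_{n+1}=\delta_n\tau_n+g_n .$$
Here $f_n,g_n$ are uniformly bounded holomorphic functions of $(\xi_n,\tau_n,\lambda)$ which vanish at $(0,0,\lambda_*)$ together with their $\xi$- and $\tau$-derivatives. The curve $E\mapsto X_{k_0}(E)$ is a graph $\tau_0=g(\xi_0,\lambda)$ with $g$ of the same kind, and $E$ is a holomorphic function of $(\xi_0,\lambda)$ on it.

For large $r$, Proposition~\ref{P:grow} and preservation of area give $\Lambda_n\ge4$ and $|\delta_n|\le\frac14$. Rescaling all $\tau_n$ by one constant makes $|b_n|\le\frac14$. For $\lambda$ near $\lambda_*$, the right sides of
$$\xi_n=\Lambda_n^{-1}(\xi_{n+1}-b_n\tau_n-f_n),\qquad\tau_{n+1}=\delta_n\tau_n+g_n,\qquad\tau_0=g(\xi_0,\lambda)$$
define a contraction of a small ball in $\ell^\infty$. Its fixed point is holomorphic in $\lambda$ and real for real $\lambda$. It defines $E(\lambda)$, and $E(\lambda)\in\Sigma_{\lambda,\alpha}$ for real $\lambda$ by (F3).

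For $k=k_0+nr$, the trace $x_k(E(\lambda))$ varies by less than $1$. By (F2), the continuous function $\rho_k(E(\lambda))$ then varies by less than $2\pi$. Letting $n\to\infty$ in Proposition~\ref{P:rot} shows that $N_{\lambda,\alpha}(E(\lambda))$ is constant.

Finally, let $(\dot\xi_n,\dot\tau_n)$ be the derivative of the orbit with respect to $E$. By induction, $|\dot\tau_n|\le|\dot\xi_n|$ and $|\dot\xi_{n+1}/\dot\xi_n-\Lambda_n|\le1$. Take $F_n=\sum_{i<n}\log(\dot\xi_{i+1}/\dot\xi_i)$.
\end{proof}

\section{Linear Gap Opening}\label{S:gap}

This section contains the main estimate and the proofs of Theorems~\ref{T:gap} and~\ref{T:open}. For $m\ne0$ and small $\eta>0$, put
$$h_m=\frac{\lambda}{2\pi|m|},\qquad W_m=\Bigl\{E:|N(E)-\theta_m|\le\frac{\eta}{|m|}\Bigr\}.$$

\begin{proposition}\label{P:gap}
Let $\eta$ be small, and let $\lambda$ be small in terms of $\eta$. Then for all $m\ne0$:
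\begin{enumerate}
\item[(a)] $|U_m|=(1+O(\eta))\dfrac{\lambda}{2\pi^2\eta}|W_m|$.
\item[(b)] $L\le(1+C\eta)h_m$ on $U_m$.
\item[(c)] Some $E_m\in U_m$ satisfies $\log|2x_j(E_m)|\ge(1-C\eta)q_jh_m$ whenever $q_j\ge|m|/\lambda^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Renormalization.} Assume $\sqrt\lambda\le\eta^2$. Let $k$ be least with $|m|\epsilon_{k-1}\le\frac12$, and use the notation \eqref{E:ren}. Then $k\geq1$ and $q_k\asymp\ell\asymp|m|$. The numbers $r_i=q_i\theta_m-(-1)^im\epsilon_i$ are integers, and $(1-\alpha')r_k+\alpha'r_{k-1}=\ell\theta_m$. Let $A=\pm A_k$ and $B=\pm A_{k-1}$ be obtained by shifting the lifts by $-\pi r_k$ and $-\pi r_{k-1}$. By Proposition~\ref{P:rot}, their rotation numbers satisfy
\begin{equation}\label{E:ab}
(a,b)=(-1)^k\pi m\,(\epsilon_k,-\epsilon_{k-1})+O\bigl(|m||N-\theta_m|+\sqrt\lambda\bigr).
\end{equation}
So $c\le|a|,|b|\le2$ on $W_m$, and both matrices are elliptic there. Define
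$$\kappa=a-b,\qquad\Delta=(1-\alpha')a+\alpha'b=\pi\ell(N-\theta_m)+O(\sqrt\lambda).$$
By \eqref{E:koebe}, $\partial_E\Delta$ is positive and constant on $W_m$ up to a factor $1+O(\eta)$. The interval $\Delta(W_m)$ has endpoints $\pm(1+O(\eta))\pi\ell\eta/|m|$. Thus (a) follows once we show that $\Delta(U_m)$ has endpoints $\pm(1+O(\eta))\ell h_m$.

\emph{Averaging.} Consider the energies in $W_m$ with $|\Delta|\le2\ell h_m$, and note that $\ell h_m\asymp\lambda$. For these, \eqref{E:ab} gives $|\kappa|=\pi|m|/\ell+O(\sqrt\lambda)$. Put $(A,B)$ in the form \eqref{E:normal}, so that $\gamma\asymp\lambda$ and $\beta=e^{ib}+O(\lambda^2)$.

Let $\zeta_{n+1}$ be the image of $\zeta_n$ under the matrix, $A$ or $B$, of the $n$th block. Substitute $\zeta_n=e^{i\kappa t_n}Z_n$. We have $a=\Delta+\kappa\alpha'$ and $b=\Delta+\kappa(\alpha'-1)$, while $t_{n+1}-t_n$ equals $\alpha'$ for $A$ and $\alpha'-1$ for $B$. Therefore
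$$Z_{n+1}=(1+i\Delta)Z_n+f(t_n)\bar Z_n+O(\lambda^2)|Z_n|,\qquad f(t)=\gamma e^{-i\kappa(2t+\alpha'-1)}\chi_{[1-\alpha',1)}(t).$$
The mean $\sigma=\int_0^1f$ satisfies
$$|\sigma|=\gamma\,\frac{|\sin\kappa\alpha'|}{|\kappa|}=\frac{\lambda}{2|\kappa|}\cdot\frac{|\sin(a-\Delta)|}{|\sin a|}=(1+O(\eta))\,\ell h_m .$$
The function $f$ has variation $O(\lambda)$. By Lemma~\ref{L:count} for $\alpha'$, there is $P_0=P_0(\eta)$, independent of $m$ and $\lambda$, such that the average of $f(t_n)$ over any $P\ge P_0$ consecutive $n$ is $\sigma+O(\eta\lambda)$. If $\lambda\le\eta/P_0$ and $P_0\le P\le2P_0$, then any $P$ consecutive steps compose to
\begin{equation}\label{E:avg}
Z\mapsto Z+P\bigl(i\Delta Z+\sigma\bar Z+O(\eta\lambda)|Z|\bigr).
\end{equation}
This changes $\phi=\arg Z$ by $P\bigl(\Delta+\operatorname{Im}(\sigma e^{-2i\phi})+O(\eta\lambda)\bigr)$.

\emph{Conclusion.} By (F1), $\arg Z_n=\pi\ell(N-\theta_m)n+o(n)$. If $|\Delta|\le(1-C\eta)\ell h_m$, all the maps \eqref{E:avg} send one fixed interval of angles into itself, so $N=\theta_m$. If $|\Delta|=(1+C\eta)\ell h_m$, they move every angle in the direction of $\Delta$ by a definite amount, so $N-\theta_m$ has the sign of $\Delta$. Since $N$ is monotone, this proves (a). The norm of \eqref{E:avg} is at most $1+P(|\sigma|+C\eta\lambda)$, which with (F4) proves (b).

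For (c), let $E_m$ be the zero of $\Delta$. The word $s_j$ consists of the first $n=q_j/\ell+O(1)$ blocks, where $n$ is a continued fraction denominator of $\alpha'$. So $|t_{n+1}-t_1|\le1/n=O(\lambda^2)$. Up to sign and conjugacy, $A_j$ is the map $Z_1\mapsto e^{i\kappa(t_{n+1}-t_1)}Z_{n+1}$, and hence a product of maps \eqref{E:avg} whose values of $P$ sum to $n$. Each of them sends the sector of half-angle $C\eta$ about $\phi=\frac12\arg\sigma$ into itself, and expands its vectors by at least $\exp((1-C'\eta)P|\sigma|)$. So $A_j$ has a real eigenvalue of modulus at least $\exp((1-C'\eta)n|\sigma|)$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:gap} and~\ref{T:open}]
Part (a) with one fixed $\eta$ gives Theorem~\ref{T:open}.

Apply Proposition~\ref{P:cont} to the two endpoints of $U_m$. Their continuations are distinct points of the spectrum at which $N=\theta_m$, so they remain the endpoints of $U_m$. The same argument applies to $\min\Sigma$ and $\max\Sigma$. This proves analyticity.

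Along a continuous family of gaps the label is continuous and takes countably many values, so it is constant. For fixed $m$ and $\eta$, (F1) gives $|W_m|\to4\sin(\pi\theta_m)\sin(\pi\eta/|m|)$ as $\lambda\to0$. Insert this in (a) and let $\eta\to0$.
\end{proof}

\section{The Hausdorff Dimension}\label{S:dim}

In this section we deduce Theorem~\ref{T:dim} by adding up gaps. A \emph{bridge of order $M$} is one of the $2M+1$ components of
$$[\min\Sigma,\max\Sigma]\setminus\bigcup_{0<|m|\le M}U_m .$$
For such a bridge $I$, the interval $J=N(I)$ has length $|J|\asymp1/M$, by \eqref{E:cf} and Lemma~\ref{L:count}. By (F3), (F5) and Proposition~\ref{P:gap}(b), $L\le C\lambda|J|$ on $I$. This forces $N$ to be nearly smooth on $I$.

\begin{lemma}\label{L:shape}
Let $\epsilon>0$, and let $\lambda$ be small in terms of $\epsilon$. For every bridge $I$, with $J=N(I)$:
\begin{enumerate}
\item A subinterval of $I$ of length $r|I|$, $r<1$, has $dN$-measure at most $C|J|/\log(1/r)$.
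\item There is an increasing bijection $g:J\to I$ with $|E-g(N(E))|\le\epsilon|I|$ on $I$, such that $g'\le C|I|/|J|$ and every set $\{g'>t\}$ is an interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale $I$ to $[-1,1]$, and let $u$ and $\nu$ be the rescalings of $L/|J|$ and $dN/|J|$. Then $u(z)=\int\log|z-t|\,d\nu(t)+\mathrm{const}\ge0$, $\nu([-1,1])=1$, and $u\le C\lambda$ on $[-1,1]$.

The mean of $u$ on the circle $|z-x|=\frac12$ is $u(x)+\int\log^+\frac1{2|x-t|}\,d\nu(t)$. Its average over $x\in[-\frac12,\frac12]$ is at most $C$. By Harnack's inequality $u(i)\le C$. Since $u(x+iy)$ increases with $|y|$, $u$ is bounded on each compact subset of $\C$, uniformly in $I$ and $\lambda$. The identity
\begin{equation}\label{E:thou}
u(x+i)-u(x)=\tfrac12\int\log\bigl(1+(t-x)^{-2}\bigr)\,d\nu(t)
\end{equation}
now gives (1). At $x=0$ it also gives $u(i)\ge\frac12\log2$.

For (2), take any sequence of bridges with $\lambda\to0$. Along a subsequence, $u$ converges to some $u_\infty$, locally uniformly off $\R$ and in $L^1_{\mathrm{loc}}(\C)$. Hence $\nu$ converges vaguely to the Riesz measure $\nu_\infty$ of $u_\infty$. By \eqref{E:thou}, $\nu_\infty$ has no atoms, so the distribution functions converge uniformly on $[-1,1]$.

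By the maximum principle in a half-disc, $u_\infty$ vanishes continuously on $(-1,1)$. Its Poisson representation is therefore
$$u_\infty(x+iy)=y\Bigl(b+\int_{|t|\ge1}\frac{d\mu(t)}{(t-x)^2+y^2}\Bigr),\qquad y>0,$$
with $b\geq0$ and $\mu\ge0$. On $(-1,1)$, the density of $\nu_\infty$ is
$$\psi(x)=\frac1\pi\,\partial_yu_\infty(x+i0)=\frac1\pi\Bigl(b+\int_{|t|\ge1}\frac{d\mu(t)}{(t-x)^2}\Bigr).$$
This function is convex, and $\psi\ge u_\infty(i)/4\pi\ge(\log2)/8\pi$. So the inverse of $x\mapsto\int_{-1}^x\psi$, rescaled, serves as $g$ for all late terms of the subsequence. Thus no sequence of counterexamples to (2) exists.
\end{proof}

\begin{lemma}\label{L:step}
Let $K$ be a large integer, and let $\lambda$ be small in terms of $K$. In any bridge $I$ of order $M$, the gaps $U_m$ with $M<|m|\le KM$ have total length
$$\frac{2\lambda}{\pi^2}\bigl(\log K+O(1)\bigr)|I|.$$
Each has length at least $c(K,\lambda)|I|$, and the bridges of order $KM$ between them have length at most $C|I|/K$.
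\end{lemma}

\begin{proof}
Take $\eta=1/\log K$ and $\epsilon=\eta/K$. The bound on the bridges follows from Lemma~\ref{L:shape}(2). The sums below run over the $O(K)$ indices with $M<|m|\le KM$ and $\theta_m\in J$. For these, $J_m=N(W_m)$ has length $2\eta/|m|$ and lies in $J$, by \eqref{E:cf}. The lower bound on $|U_m|$ then follows from Lemma~\ref{L:shape}(1) and Proposition~\ref{P:gap}(a).

For any interval $J'\subset J$, Lemma~\ref{L:count} and partial summation give
$$\sum_{\theta_m\in J'}\frac1{|m|}=2|J'|\log K+O(1/M).$$
In each dyadic range of $|m|$, only $O(1)$ of the $J_m$ contain an endpoint of $J'$. Hence
$$\sum|J_m\cap J'|=4\eta|J'|\log K+O(\eta/M).$$
Apply this to $J'=\{g'>t\}$ and integrate over $0<t<C|I|/|J|$. We obtain
$$\sum|W_m|=\sum\int_{J_m}g'+O(K\epsilon|I|)=4\eta\bigl(\log K+O(1)\bigr)|I| .$$
Now use Proposition~\ref{P:gap}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dim}]
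Fix $K$ and consider the bridges of orders $K^n$, $n\geq0$. Their unions decrease to $\Sigma$. At each step a bridge loses a fraction of its length between $\delta_-$ and $\delta_+$, where $\delta_\pm=\frac{2\lambda}{\pi^2}(\log K\pm C)$.

By H\"older's inequality, the bridges of order $K^n$ satisfy
$$\sum|I|^s\le C\bigl(K^{1-s}(1-\delta_-)^s\bigr)^n .$$
So $\dim\Sigma\le s$ if $(1-s)\log K=s\delta_-$.

Next define $s$ by $(K/C)^{1-s}(1-\delta_+)=1$. The children $I'$ of any bridge $I$ satisfy
$$\sum|I'|^s\ge(C|I|/K)^{s-1}\sum|I'|\ge|I|^s .$$
Splitting mass among children in proportion to $|I'|^s$ gives a probability measure $\mu$ on $\Sigma$ with $\mu(I)\le C|I|^s$ for all these bridges. Let $B$ be a short interval of positive mass, and let $I$ be the last bridge containing $B\cap\Sigma$. Then $B$ contains a gap between two children of $I$, so $|B|\ge c(K,\lambda)|I|$ and $\mu(B)\le C(K,\lambda)|B|^s$. By the mass distribution principle, $\dim\Sigma\ge s$.

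Both values of $s$ equal $1-\frac{2\lambda}{\pi^2}(1+O(1/\log K))$ for small $\lambda$, and $K$ is arbitrary.
\end{proof}

\section{The Density of States Measure}\label{S:ids}

It remains to prove Theorem~\ref{T:exact}. Choose $k_0\ge6$ and $p\geq1$ with $a_{k+p}=a_k$ for $k>k_0$. Put $k_n=k_0+np$, $Y_n=X_{k_n}$ and $V_n=v_{k_n}$. Then $Y_{n+1}=T(Y_n)$ for one trace map $T$. Also put
$$z_n(\theta)=\pi\theta\,(q_{k_n},q_{k_n-1})\in\T^2=(\R/2\pi\Z)^2 .$$
Then $z_{n+1}=\sfM z_n$ for a hyperbolic automorphism $\sfM$, and $q_{k_n}\asymp\mu^n$, where $\mu>1$ is its leading eigenvalue.

The points whose $\sfM$-orbits equidistribute form a set of full measure which is invariant under translation in the stable direction. The line $z_0(\theta)$ is rational, hence transverse to that direction. By Fubini's theorem, the set $\Theta$ of $\theta\in(0,1)$ for which $z_n(\theta)$ equidistributes has full measure. It does not depend on $\lambda$ and contains no $\theta_m$. So for $\theta\in\Theta$ there is a unique $E$ with $N(E)=\theta$, and such energies have full $dN$-measure.

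Let $G\subset\T^2$ be the set where both coordinates are farther than $\pi/4$ from $\pi\Z$. Fix $\lambda<\lambda_0$.

\begin{lemma}\label{L:rigid}
Suppose that $\sfM^jz\in G$ for infinitely many positive and infinitely many negative $j$. If $E_i\in\Sigma$, $n_i\to\infty$ and $z_{n_i}(N(E_i))\to z$, then $Y_{n_i}(E_i)$ and the line spanned by $V_{n_i}(E_i)$ converge to limits depending only on $z$.
\end{lemma}

\begin{proof}
Shifting the indices, we may assume $z\in G$. Lift $z$ to $\R^2$. For $k=k_{n_i}$, shift the lifts of $A_k,A_{k-1}$ by multiples of $2\pi$ so that their rotation numbers are near $z$, and put the pair in the form \eqref{E:normal}, \eqref{E:beta}. Let $(A,B)$ be a subsequential limit, with rotation numbers $(a,b)$. Running the recursion for the standard words through $j\in\Z$ periods turns $(A,B)$ into a pair of group words in $A,B$. By Proposition~\ref{P:rot}, their rotation numbers are within $\pi/32$ of the coordinates of $\sfM^jz$.

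Suppose that another such limit has rotation numbers $(\tilde a,\tilde b)\ne(a,b)$. Assume first that $a\le\tilde a$ and $b\le\tilde b$. Replace $B$ by $BR_t$, where $R_t$ is the rotation through angle $t$ that commutes with $A$. This preserves \eqref{E:comm} and is a positive path with $D=1$. Increase $t$ until the rotation number reaches $\tilde b$, and then deform $A$ in the same way until its rotation number reaches $\tilde a$. After a total time $\tau>0$ we arrive at a conjugate of the second pair.

Take $j>0$ with $\sfM^jz\in G$, and let $w$ be the first word of the $j$th pair. It is a positive word in $A,B$. Its rotation number is nondecreasing along the deformation, and begins and ends within $\pi/32$ of a coordinate of $\sfM^jz$. So $w$ is elliptic throughout. If $w$ contains each letter at least $n$ times, Lemma~\ref{L:pos} gives $n\tau\le\pi/16$. This is false for large $j$.

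Up to exchanging the two limits, the remaining case is $a\le\tilde a$ and $b\ge\tilde b$. Here we apply the same argument to $(A,B^{-1})$ with $j\to-\infty$. This is possible because $s_{i-2}=s_{i-1}^{-a_i}s_i$ shows inductively that each earlier word, or its inverse, is a positive word in $A,B^{-1}$. So $(a,b)$ is unique, and with it the limit of $Y_{n_i}(E_i)$.

By Proposition~\ref{P:grow}, any limit of the vectors $V_{n_i}/|V_{n_i}|$ is exponentially contracted by $DT^{-j}$. Since $T$ preserves area, only one tangent line can have this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
\emph{Growth rate.} The increments $f_n(E)=\log(|V_{n+1}|/|V_n|)$ are uniformly bounded on $\Sigma$, and are continuous functions of $Y_n$ and the line of $V_n$. Let $\mathcal K\subset\T^2\times\R$ be the compact set of limit points of $(z_n(N(E)),f_n(E))$ as $n\to\infty$ and $E$ varies in $\Sigma$. By Lemma~\ref{L:rigid}, $\mathcal K$ has only one point over almost every $z$. So it carries only one probability measure that projects to normalized Lebesgue measure. If $N(E)\in\Theta$, the empirical measures of $(z_n,f_n)$ must converge to that measure. Hence there is a number $\chi=\chi(\lambda)$, positive by Proposition~\ref{P:grow}, such that
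\begin{equation}\label{E:chi}
\tfrac1n\log|V_n(E)|\to\chi\qquad\text{whenever }N(E)\in\Theta .
\end{equation}

\emph{Exact dimension.} Let $\theta=N(E)\in\Theta$, and let $k=k_n$ with $z_n(\theta)\in G$. Define $E_\pm$ by $\rho_k(E_\pm)=\rho_k(E)\pm\pi/8$. Proposition~\ref{P:rot} gives $|N(E_\pm)-N(E)|\asymp\mu^{-n}$. By \eqref{E:koebe}, $|E_\pm-E|\asymp1/|x_k'(E)|$. By Lemma~\ref{L:pos}(3) and Proposition~\ref{P:grow},
\begin{equation}\label{E:xv}
|x_k'(E)|\asymp|V_n(E)|,
\end{equation}
with constants depending on $\lambda$. These $n$ have positive density, so the ratio of consecutive ones tends to $1$. By monotonicity in $\epsilon$, the local dimension at $E$ exists and equals
$$d_{\lambda,\alpha}=\log\mu/\chi(\lambda).$$

\emph{Analyticity.} Fix one $\theta\in\Theta$ and apply Proposition~\ref{P:cont} at the corresponding energy, with $r$ a multiple of $p$. The functions $F_n/n$ are holomorphic and uniformly bounded on a disc. By \eqref{E:chi}, they converge to $(r/p)\chi(\lambda)$ at its real points. By Vitali's theorem, $\chi$ is analytic.

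\emph{Asymptotics.} Let $k=k_n$, $q=q_k$, and let $P=\pm2x_k$ be monic, with zeros $e_i$ and critical points $c_j$. From $P'=q\prod(E-c_j)$ we get
\begin{equation}\label{E:disc}
\frac1q\sum_i\log|P'(e_i)|=\log q+\frac1q\sum_j\log|P(c_j)| .
\end{equation}
The condition $q\theta\bmod1\in[\frac14,\frac34]$ defines $q$ intervals of length $1/2q$, one for each band. If $E\in\Sigma$ and $N(E)$ lies in the $i$th of them, then $|P'(e_i)|\asymp|P'(E)|\asymp|V_n(E)|$, by \eqref{E:koebe} and the proof of \eqref{E:xv}. The convergence in \eqref{E:chi} is bounded, so it holds in $L^1(dN)$. Hence the left side of \eqref{E:disc} is $n\chi+o(n)$.

To estimate the right side, fix $\eta$ and take $\lambda$ as in Proposition~\ref{P:gap}. By (F3) and the maximum principle on $\C\setminus\Sigma$, $\log|P|\le qL+C(\lambda)$ everywhere. By (F2) and Proposition~\ref{P:rot}, the values $N(c_j)$ are distinct and lie in $(0,1)$. So Proposition~\ref{P:gap}(b) gives
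$$\frac1q\sum_j\log|P(c_j)|\le(1+C\eta)\sum_{0<|m|\le q}h_m+C(\lambda).$$
Conversely, for $0<|m|\le\lambda^2q$ we have $|x_k(E_m)|>1$, by Proposition~\ref{P:gap}(c). By \eqref{E:cf} and Proposition~\ref{P:rot}, the numbers $\rho_k(E_m)$ are distinct multiples of $\pi$ in $(0,\pi q)$. By (F2), each such $m$ yields its own critical point with $|P(c_j)|\ge|P(E_m)|$, and all other critical values have modulus at least $2$. Thus
$$\frac1q\sum_j\log|P(c_j)|\ge(1-C\eta)\sum_{0<|m|\le\lambda^2q}h_m .$$
For fixed $\lambda$, both sums of $h_m$ equal $\frac\lambda\pi\log q+O(1)$. Divide \eqref{E:disc} by $\log q$ and let $n\to\infty$. This gives
$$\frac1{d_{\lambda,\alpha}}=\frac{\chi}{\log\mu}=1+(1+O(\eta))\frac\lambda\pi .$$
Since $\eta$ is arbitrary, $d_{\lambda,\alpha}=1-\lambda/\pi+o(\lambda)$. In particular $d_{\lambda,\alpha}\in(0,1)$ for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:less}]
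By Theorems~\ref{T:dim} and~\ref{T:exact},
$$\dim\Sigma_{\lambda,\alpha}-d_{\lambda,\alpha}=\frac{\pi-2}{\pi^2}\lambda+o(\lambda),$$
which is positive for small $\lambda$.
\end{proof}

\end{document}
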